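\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Calder\'on problem for the Riesz fractional gradient]{Calder\'on problem for the Riesz fractional gradient with $L^\infty$-coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for linear and $p$-Laplace type equations in divergence form built from the Riesz fractional gradient, and for fractional $p$-biharmonic systems. The coefficients are anisotropic, bounded and measurable, and they are unknown in all of $\R^n$. For $p\neq2$ we prove that the exterior Dirichlet-to-Neumann map on any nonempty open set determines them almost everywhere. For $p=2$, $n\geq2$ and noninteger $s$ the same is true, even with disjoint sets for data and measurements, provided that these sets lie in the unbounded component of the exterior and that each contains a ball on which the coefficient is a known constant. There is no gauge, no ordering hypothesis on the coefficients, and no condition at infinity.

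The linear result rests on a unique continuation theorem for a sum of two fractional Laplacians of different orders, in which one of the two functions is not required to decay. The nonlinear result uses oscillating exterior data that act on the domain as an arbitrary source.
\end{abstract}

\tableofcontents

\section{Introduction}

The problem of Calder\'on \cite{Cal80} is to find a conductivity $A$ in a bounded domain $\Omega\subset\R^n$ from the Cauchy data of the solutions of
\begin{equation}\label{eq:classical}
 \Div(A\nabla u)=0\quad\text{in }\Omega.
\end{equation}
A scalar conductivity is determined if $n\geq3$ and it is smooth \cite{SU87}, or if $n=2$ and it is bounded, measurable and uniformly elliptic \cite{AP06}. A matrix conductivity can at best be found up to a change of variables. A recent preprint \cite{OAI26} constructs two bounded measurable scalar conductivities in three dimensions with the same boundary data.

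Nonlocal versions of the problem go back to Ghosh, Salo and Uhlmann \cite{GSU20}, who recovered the potential in $(-\Delta)^s+q$ from measurements in the exterior $\Omega_e=\R^n\setminus\overline\Omega$. There are several ways to put an unknown coefficient in the principal part. One is to take the spectral power $(-\Div A\nabla)^s$; see \cite{GU21,FGK25}. Another is to weight the Gagliardo form by a function of two points; see \cite{Cov20,RZ24} and, for the nonlinear version, \cite{KLZ22}. For the weight $\gamma^{1/2}(x)\gamma^{1/2}(y)$, Uhlmann and Zimmermann \cite{UZ26} have proved uniqueness among all uniformly elliptic $\gamma\in L^\infty(\R^n)$. They work with the energy form itself and first identify $\gamma$ on the measurement set. They then pass to the whole space by means of the following theorem, in which
\[
 L_t=\Big\{g\in L^1_{\rm loc}(\R^n):\int_{\R^n}\frac{|g(x)|}{1+|x|^{n+2t}}\,dx<\infty\Big\}.
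\]

\begin{theorem}[{Unique continuation in $L_t$, \cite[Theorem 3.1]{UZ26}}]\label{thm:UZ}
Let $n\geq1$ and $0<t<1$. If $g\in L_t$ and $g=(-\Delta)^tg=0$ in a nonempty open set, then $g=0$ almost everywhere in $\R^n$.
\end{theorem}

This paper concerns a third way, which keeps the form of \eqref{eq:classical} and replaces the gradient by the \emph{Riesz fractional gradient}
\[
 D^su=\mathcal F^{-1}\big(i\xi|\xi|^{s-1}\hat u\big).
\]
Up to a constant, this is the only fractional gradient with the natural invariance and continuity properties \cite{Sil20}. The equation $\Div^s(AD^su)=0$ was introduced by Shieh and Spector \cite{SS15}, and its $p$-Laplace version is studied in \cite{SSS18}. If $(-\Delta)^{s/2}$ takes the place of $D^s$, one obtains the \emph{fractional $p$-biharmonic systems} of Kar, Railo and Zimmermann \cite{KRZ23}. We treat both models together. Thus $\D$ denotes one of the following operators from $\R^m$-valued to $\R^d$-valued functions:
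\begin{enumerate}
 \item[(R)] $\D=D^s$, with $0<s<1$, $m=1$ and $d=n$;
 \item[(B)] $\D=(-\Delta)^{s/2}$, with $s\in(0,\infty)\setminus2\N$ and $d=m\geq1$.
\end{enumerate}

Let $1<p<\infty$. We call $F\colon\R^n\times\R^d\to\R$ \emph{admissible} if it is measurable in $x$ and if, for almost every $x$, the function $F(x,\cdot)$ is strictly convex, of class $C^1$, and satisfies
\begin{equation}\label{eq:admissible}
 F(x,\tau\xi)=|\tau|^pF(x,\xi)\quad(\tau\in\R),\qquad
 \lambda_0|\xi|^p\leq F(x,\xi)\leq\lambda_1|\xi|^p
\end{equation}
with fixed constants $0<\lambda_0\leq\lambda_1$. The main example is
\begin{equation}\label{eq:example}
 F(x,\xi)=\tfrac1p\big(A(x)\xi\cdot\xi\big)^{p/2},
\end{equation}
where $A\in L^\infty(\R^n;\R^{d\times d})$ is symmetric and uniformly positive definite. We call such an $A$ a \emph{conductivity}. The flux and the energy are
\[
 J(x,\xi)=\nabla_\xi F(x,\xi),\qquad E_F(u)=\int_{\R^n}F(x,\D u)\,dx.
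\]
Let $\Omega$ be a nonempty bounded open set, and let $X$ be the closure of $C_c^\infty(\Omega;\R^m)$ in the Bessel potential space $H^{s,p}(\R^n;\R^m)$. For $f\in H^{s,p}$, the direct method gives a unique minimizer $u_f$ of $E_F$ on $f+X$. It is the weak solution of
\[
 \begin{cases}
 \D^*\big(J(x,\D u)\big)=0&\text{in }\Omega,\\
 u=f&\text{in }\Omega_e.
 \end{cases}
\]
The \emph{Dirichlet-to-Neumann (DN) map} is defined by
\[
 \langle\Lambda_Ff,g\rangle=\int_{\R^n}J(x,\D u_f)\cdot\D g\,dx.
\]
We write $\Lambda_Ff|_W$ for its restriction to $g\in C_c^\infty(W)$. Since $u_f-f\in X$ and $J(x,\xi)\cdot\xi=pF(x,\xi)$, we have
\begin{equation}\label{eq:DNenergy}
 \langle\Lambda_Ff,f\rangle=p\min_{v\in X}E_F(f+v).
\end{equation}

The inverse problem is to determine $F$ from $\Lambda_F$ on an open set $W\subset\Omega_e$. For (B) it was posed in \cite{KRZ23}, where a scalar factor $\sigma$ in the energy is recovered under the ordering hypothesis $\sigma_1\geq\sigma_2$. To our knowledge, uniqueness without such an ordering has remained open, and no global uniqueness theorem is available for (R). Among related works, Li \cite{Li22} and Fu and Li \cite{FuLi26} recover variable coefficients inside $\Omega$ for linear fractional models of elasticity.

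\subsection{Main contribution}

We prove two uniqueness theorems, each for both (R) and (B).

The first is for the linear equation (Theorem~\ref{thm:linear}). Let $n\geq2$ and $s\notin\N$, and let $W$ be an open subset of the unbounded component of $\Omega_e$. Suppose that one of two conductivities $A_1,A_2$ is constant on some ball in $W$. If their DN maps agree on $W$, then
\[
 A_1=A_2\qquad\text{a.e. in }\R^n.
\]
Outside that ball, which may be arbitrarily small, both matrices are arbitrary conductivities. The theorem also has a version with disjoint sets for data and measurements. For the two-point model, disjoint data do not determine the conductivity in $\R^n$ \cite{RZ24}.

The second is for the nonlinear equation (Theorem~\ref{thm:nonlinear}), and it needs no hypothesis on the measurement set. Let $p\neq2$ and $n\geq1$, and let $F_1,F_2$ be admissible. If their DN maps agree on a nonempty open set $W\subset\Omega_e$, then
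\[
 F_1(x,\cdot)=F_2(x,\cdot)\qquad\text{for a.e. }x\in\R^n.
\]
For $p\neq2$ this settles the uniqueness problem for the systems of \cite{KRZ23}, and it recovers the anisotropy as well as the scalar factor.

The linear theorem depends on an extension of Theorem~\ref{thm:UZ} to two operators (Theorem~\ref{thm:entangle}). Statements that separate fractional Laplacians of different orders are called \emph{entanglement principles}. The first was proved on closed manifolds by Feizmohammadi, Krupchyk and Uhlmann \cite{FKU24}. The Euclidean version of Feizmohammadi and Lin \cite{FeLi24} requires super-exponential decay of all the functions involved. It could replace ours if $A_1$ and $A_2$ were compactly supported perturbations of one constant matrix. For general conductivities, one of our two functions has compact support, while the other is only known to be in $L^2$. We show that in this situation the second function may be any element of $L_t$.

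For $p=2$ some cases are left open. We do not treat conductivities that are nonconstant on every ball in $W$, sets $W$ in a bounded component of $\Omega_e$, the dimension $n=1$, odd integers $s$ in (B), or nonquadratic $F$. We prove no stability estimate.

\subsection{Idea of the proof}

The plan is taken from \cite{UZ26}. We use only the energy and determine the coefficient on a ball. We then apply unique continuation to a function that is rough and widely spread, but is known to vanish on that ball. The new difficulty is that $\D u$ does not vanish where $u$ does. Hence the fluxes of two solutions need not agree on $W$, even when the coefficients agree there.

For $p=2$, let $A=A_0$ be constant on a ball $V\subset W$. The duality argument of \cite{GSU20} leads to an equation
\[
 \D^*(A_0\D v)=\D^*H\quad\text{in }V,
\]
where $v$ is supported in $\overline\Omega$ and $H\in L^2$ vanishes in $V$. The two sides are fractional Laplacians of different orders. We compare their iterated Laplacians at points of $V$. This shows that the density on the right vanishes on every ball which is centered in $V$ and avoids $\overline\Omega$. By iteration it vanishes near infinity, and there the two sides have incompatible expansions.

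For $p\neq2$, we choose exterior data for which $\D f$ oscillates rapidly between the values $2\tau\zeta$, $-\tau\zeta$ and $0$, the first two in the proportion $1:2$. The mean of $\D f$ is then zero, while the mean flux is a multiple of
\[
 (2^{p-1}-2)\,J(x,\zeta).
\]
This flux acts on $\Omega$ as a source, and by unique continuation such sources are dense. Convex duality now yields $E_F$ on all of $X$. A second use of Theorem~\ref{thm:UZ} carries this information from $\Omega$ to $\R^n$.

Several tools are classical. The use of iterated Laplacians of a Riesz potential is in the spirit of \cite{Rie38}. Moments and spherical means also appear in \cite{FeLi24}. The differentiation with respect to the center in Lemma~\ref{lem:support} is Helgason's device from the support theorem for the Radon transform \cite[Chapter~I]{Hel99}. Oscillating data are standard in boundary determination; see \cite{SZ12} for the $p$-Laplacian.

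\subsection{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$ and $q'$ for the conjugate exponent, and we usually omit the target spaces of functions. We fix an even mollifier $\rho_\eps\in C_c^\infty(B_\eps(0))$ and put $g_\eps=\rho_\eps*g$. We use the Riemann--Lebesgue lemma in the form
\begin{equation}\label{eq:RL}
 \int_{\R^n}h(x)\,b(\lambda\omega\cdot x)\,dx\to\int_{\R^n}h\,dx\int_0^1b\,dy\qquad(\lambda\to\infty),
\end{equation}
where $h\in L^1(\R^n)$, $|\omega|=1$, and $b$ is bounded, measurable and $1$-periodic.

The operator $\D$ has the following standard properties.
\begin{enumerate}[(D1)]
 \item For $1<q<\infty$, the norm of $H^{s,q}$ is equivalent to $\|u\|_q+\|\D u\|_q$. On $X$, the norm of $H^{s,p}$ is equivalent to $\|\D v\|_p$. See \cite[Chapter~V]{Ste70} and \cite{SS15,KRZ23}.
 \item Away from the support of $u$, the function $\D u$ is the convolution of $u$ with a smooth kernel that is homogeneous of degree $-n-s$. Hence $\D\varphi\in L^1\cap L^\infty$ for $\varphi\in C_c^\infty(\R^n)$. Moreover, if $U$ is a ball with $\overline U\subset\Omega_e$, then $v\mapsto\D v|_{\overline U}$ is compact from $X$ to $C(\overline U)$.
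 \item We have $\D(-\Delta)^\ell=P(-\Delta)^t$ with $0<t<1$, where
 \[
 \begin{array}{llll}
 \ell=1,&P=\nabla,&t=(1+s)/2&\text{in case (R)},\\
 \ell=0,&P=(-\Delta)^{\lfloor s/2\rfloor},&t=s/2-\lfloor s/2\rfloor&\text{in case (B)}.
 \end{array}
 \]
 The differential operator $P$ is injective on $C_c^\infty(\R^n)$. Its formal adjoint is denoted by $P^*$.
\end{enumerate}

Let $0<t<1$. Then $L^q(\R^n)\subset L_t$ for $1\leq q\leq\infty$, and $(-\Delta)^tg$ is defined for $g\in L_t$ by duality. If $g\in L_t$ vanishes in an open set $V$ and $\alpha\geq n+2t$, we put
\[
 I_\alpha g(x)=\int_{\R^n}\frac{g(y)}{|x-y|^\alpha}\,dy,\qquad x\in V.
\]
This function is real analytic in $V$, since the integral converges locally uniformly for complex $x$ near $V$. Fubini's theorem and differentiation under the integral sign give
\begin{equation}\label{eq:potential}
 (-\Delta)^tg=-c_{n,t}I_{n+2t}g,\qquad
 \Delta I_\alpha g=\alpha(\alpha+2-n)I_{\alpha+2}g\qquad\text{in }V,
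\end{equation}
where $c_{n,t}>0$ is the usual normalizing constant.

\section{The linear case: \texorpdfstring{$p=2$}{p=2}}

In this section $F$ is given by \eqref{eq:example} with $p=2$. We write $\Lambda_A$ for the DN map and
\[
 \mathcal B_A(u,v)=\int_{\R^n}A\,\D u\cdot\D v\,dx.
\]
Lemmas~\ref{lem:osc} and~\ref{lem:adjoint} will be needed again in Section~\ref{sec:nonlinear}, so we prove them for all exponents.

\subsection{Exterior determination of bounded conductivities}

To each $\zeta\in\R^d\setminus\{0\}$ we associate a unit vector of $\R^n$, namely $\omega_\zeta=\zeta/|\zeta|$ in case (R) and $\omega_\zeta=e_1$ in case (B).

\begin{lemma}[Oscillating data]\label{lem:osc}
Let $U$ be a ball, and let $\chi\in C_c^\infty(U;\R)$, $\zeta\in\R^d\setminus\{0\}$ and $\vartheta\in\R$. There are $\psi_\lambda\in C_c^\infty(U;\R^m)$ such that, for every $1<p<\infty$,
\[
 \big\|\D\psi_\lambda-\chi\cos(\lambda\omega_\zeta\cdot x+\vartheta)\,\zeta\big\|_p\to0\qquad\text{as }\lambda\to\infty.
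\]
\end{lemma}

\begin{proof}
Let $\omega=\omega_\zeta$, and let $M(\xi)$ be the symbol of $\D$. It is continuous and homogeneous of degree $s$. In both cases there is $z\in\mathbb C^m$ with $M(\omega)z=e^{i\vartheta}\zeta$. Put $\Psi_\lambda=\lambda^{-s}\chi e^{i\lambda\omega\cdot x}z$. The Fourier transform of $e^{-i\lambda\omega\cdot x}\D\Psi_\lambda$ is $\hat\chi(\xi)M(\omega+\xi/\lambda)z$. By dominated convergence,
\begin{equation}\label{eq:osc}
 \D\Psi_\lambda-\chi e^{i(\lambda\omega\cdot x+\vartheta)}\zeta\to0\qquad\text{in }L^2.
\end{equation}
Fix an integer $k>s$ and let $1<q<\infty$. By (D1), $\D$ is bounded from $W^{k,q}$ to $L^q$. Rescaling this estimate gives
\[
 \|\D u\|_q\leq C\sum_{|\gamma|\leq k}\lambda^{s-|\gamma|}\|\partial^\gamma u\|_q.
\]
Thus $\D\Psi_\lambda$ is bounded in every such $L^q$, uniformly for $\lambda\geq1$. By H\"older's inequality, \eqref{eq:osc} holds in $L^p$ for every $1<p<\infty$. Since $\D$ is a real operator, we may take $\psi_\lambda=\operatorname{Re}\Psi_\lambda$.
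\end{proof}

\begin{lemma}[Exterior determination]\label{lem:extlinear}
Let $A_1,A_2$ be conductivities and let $U$ be a ball. Assume one of the following:
\begin{enumerate}[(i)]
 \item $\mathcal B_{A_1}(f,f)=\mathcal B_{A_2}(f,f)$ for all $f\in C_c^\infty(U)$;
 \item $\overline U\subset\Omega_e$, and $\langle\Lambda_{A_1}f,f\rangle=\langle\Lambda_{A_2}f,f\rangle$ for all $f\in C_c^\infty(U)$.
\end{enumerate}
Then $A_1=A_2$ a.e.\ in $U$.
\end{lemma}

\begin{proof}
Take $\psi_\lambda$ from Lemma~\ref{lem:osc} with $\vartheta=0$, and put $\eta_\lambda=\chi\cos(\lambda\omega_\zeta\cdot x)\zeta$. For $A=A_j$, \eqref{eq:RL} gives
\[
 \mathcal B_A(\psi_\lambda,\psi_\lambda)\to\frac12\int_U\chi^2A\zeta\cdot\zeta\,dx.
\]
In case (ii), the functions $v_\lambda=u_{\psi_\lambda}-\psi_\lambda$ are bounded in $X$, and
\[
 \langle\Lambda_A\psi_\lambda,\psi_\lambda\rangle-\mathcal B_A(\psi_\lambda,\psi_\lambda)
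 =\int_UA\,\D v_\lambda\cdot\eta_\lambda\,dx+o(1).
\]
This tends to zero, because $\eta_\lambda\rightharpoonup0$ in $L^2(U)$ and the family $\D v_\lambda|_U$ is precompact by (D2). In both cases, therefore,
\[
 \int_U\chi^2(A_1-A_2)\zeta\cdot\zeta\,dx=0
\]
for all $\chi$ and $\zeta$. As $A_1-A_2$ is symmetric, it vanishes a.e.\ in $U$.
\end{proof}

\subsection{Unique continuation for two fractional Laplacians}

The next lemma reads off the distance to the support of $g$ from the growth of its potentials. It involves no sign condition on $g$.

\begin{lemma}[Growth of potentials and support]\label{lem:support}
Let $0<t<1$, $\alpha=n+2t$ and $R>0$. Suppose that $g\in L_t$ vanishes in an open neighborhood $V$ of $x_0$, and that
\begin{equation}\label{eq:growth}
 \limsup_{j\to\infty}|I_{\alpha+2j}g(x)|^{1/j}\leq R^{-2}\qquad\text{for every }x\in V.
\end{equation}
Then $g=0$ a.e.\ in $B_R(x_0)$.
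\end{lemma}

\begin{proof}
Fix $x\in V$. Let $\mu$ be the image of the finite signed measure $g(y)|x-y|^{-\alpha}\,dy$ under the map $y\mapsto|x-y|^{-2}$. It is supported in a compact interval $[0,T]$, and its $j$th moment is $I_{\alpha+2j}g(x)$. For large $|z|$ its Cauchy transform is
\[
 \int\frac{d\mu(r)}{z-r}=\sum_{j\geq0}I_{\alpha+2j}g(x)\,z^{-j-1}.
\]
By \eqref{eq:growth}, the right side is holomorphic for $|z|>R^{-2}$. The two sides agree on the connected set $\{|z|>R^{-2}\}\setminus[0,T]$. So the Cauchy transform has no jump across $(R^{-2},\infty)$. By the Stieltjes inversion formula, $\mu$ vanishes on this interval.

Let $\mathcal C$ be the class of $\chi\in C^\infty(\R)$ that vanish on $[r,\infty)$ for some $r<R^2$. We have shown that the identity
\begin{equation}\label{eq:means}
 \int_{\R^n}g(y)\,q(y)\,\chi(|x-y|^2)\,dy=0\qquad\text{for all }x\in V,\ \chi\in\mathcal C,
\end{equation}
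holds for $q=1$. Suppose that it holds for a polynomial $q$. Differentiation in $x_i$ gives
\[
 \int_{\R^n}g(y)\,q(y)\,(x_i-y_i)\,\chi'(|x-y|^2)\,dy=0.
\]
Since $\{\chi':\chi\in\mathcal C\}=\mathcal C$, it follows that \eqref{eq:means} holds for $y_iq$. By induction it holds for all polynomials.

Thus, for each $\chi\in\mathcal C$, all moments of the compactly supported integrable function $g\,\chi(|x_0-\cdot|^2)$ vanish. This function is therefore zero, and $g=0$ a.e.\ in $B_R(x_0)$.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:UZ}, \eqref{eq:potential} shows that all the functions $I_{\alpha+2j}g$ vanish in the given open set. Lemma~\ref{lem:support} then applies with every $R$, which gives another proof of that theorem.

\begin{theorem}[Entanglement with one function in $L_t$]\label{thm:entangle}
Let $n\geq2$, and let $r,t\in(0,1)$ with $r\neq t$. Let $K\subset\R^n$ be compact, and let $V$ be a nonempty open subset of the unbounded component of $\R^n\setminus K$. Suppose that $w\in L^1(\R^n)$ is supported in $K$, that $g\in L_t$, and that
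\[
 g=0\quad\text{in }V,\qquad(-\Delta)^rw+(-\Delta)^tg=0\quad\text{in }V.
\]
Then $w=g=0$ a.e.\ in $\R^n$.
\end{theorem}

\begin{proof}
We may assume $K\neq\emptyset$. Put $\alpha=n+2t$, $\beta=n+2r$ and $\delta(x)=\dist(x,K)$, and let $\mathcal O$ be the unbounded component of $\R^n\setminus K$. By \eqref{eq:potential}, the identities
\begin{equation}\label{eq:twopot}
 g=0,\qquad I_\alpha g=\kappa_0I_\beta w
\end{equation}
hold in $V$, where $\kappa_0=-c_{n,r}/c_{n,t}$. Let $\mathcal Z$ be the set of points of $\mathcal O$ near which \eqref{eq:twopot} holds. It is open and contains $V$.

\medskip\noindent\textbf{Step 1:} \textit{If $x_0\in\mathcal Z$, then $B_{\delta(x_0)}(x_0)\subset\mathcal Z$.}

Applying $\Delta^j$ to \eqref{eq:twopot}, we obtain $I_{\alpha+2j}g=\kappa_jI_{\beta+2j}w$ in $\mathcal Z$, where
\[
 \kappa_j=\kappa_0\prod_{i=0}^{j-1}\frac{(\beta+2i)(\beta+2i+2-n)}{(\alpha+2i)(\alpha+2i+2-n)}.
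\]
The factors in the product tend to $1$, so $|\kappa_j|^{1/j}\to1$. Also,
\[
 |I_{\beta+2j}w(x)|\leq\|w\|_1\,\delta(x)^{-\beta-2j}.
\]
Hence, for every $R<\delta(x_0)$, condition \eqref{eq:growth} holds in a neighborhood of $x_0$. By Lemma~\ref{lem:support}, $g$ vanishes in $B_{\delta(x_0)}(x_0)$. Both potentials in \eqref{eq:twopot} are then real analytic in this ball. They agree near its center, and so they agree throughout the ball.

\medskip\noindent\textbf{Step 2:} \textit{The function $g$ has compact support.}

Suppose that $x_k\in\mathcal Z$ and $x_k\to x\in\mathcal O$. For large $k$ we have $|x-x_k|<\delta(x_k)$, so $x\in\mathcal Z$ by Step~1. Thus $\mathcal Z$ is open and closed in $\mathcal O$, and $\mathcal Z=\mathcal O$. Since $n\geq2$, the set $\mathcal O$ contains the complement of a ball. Therefore $g$ is integrable with compact support, and \eqref{eq:twopot} holds for all large $|x|$.

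\medskip\noindent\textbf{Step 3:} \textit{Expansion at infinity.}

For $|\omega|=1$ and small real $\tau$, define
\[
 \Phi(\omega,\tau)=\int\frac{g(y)\,dy}{|\omega-\tau y|^\alpha},\qquad
 \Psi(\omega,\tau)=\int\frac{w(y)\,dy}{|\omega-\tau y|^\beta}.
\]
These functions are analytic in $\tau$ on an interval around $0$ that does not depend on $\omega$. They are invariant under $(\omega,\tau)\mapsto(-\omega,-\tau)$. At the point $x=\omega/\tau$, equation \eqref{eq:twopot} reads
\begin{equation}\label{eq:infinity}
 \tau^{\alpha-\beta}\Phi(\omega,\tau)=\kappa_0\Psi(\omega,\tau)\qquad\text{for small }\tau>0.
\end{equation}
Here $0<|\alpha-\beta|<2$. If $\alpha-\beta$ is not an integer, a comparison of the orders of vanishing at $\tau=0$ shows that $\Phi=\Psi=0$. If $\alpha-\beta=\pm1$, then \eqref{eq:infinity} extends to small negative $\tau$ by analyticity. The substitution $(\omega,\tau)\mapsto(-\omega,-\tau)$ changes the sign of the left side only, so again $\Phi=\Psi=0$.

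Consequently $(-\Delta)^tg$ and $(-\Delta)^rw$ both vanish near infinity. Theorem~\ref{thm:UZ} gives $g=w=0$.
\end{proof}

\begin{remark}
The theorem fails for $n=1$. Let $r<t$, let $0\neq w\in C_c^\infty((1,2))$, and put
\[
 g(z)=\int_{-\infty}^zw(y)(z-y)^{\alpha-\beta-1}\,dy.
\]
Then $g\in L_t$, and $g=0$ on $(-\infty,1)$. On this half-line, Euler's beta integral gives $I_\alpha g=B(\alpha-\beta,\beta)\,I_\beta w$.
\end{remark}

\subsection{Density of fractional gradients}

Let $1<q<\infty$ and $G\in L^q(\R^n;\R^d)$. Then $P^*G_\eps\in L^q\subset L_t$, with $t$ as in (D3). By (D3) and Fubini's theorem,
\begin{equation}\label{eq:mollify}
 \int G\cdot\D(-\Delta)^\ell\varphi_\eps\,dx=\int P^*G_\eps\cdot(-\Delta)^t\varphi\,dx,
 \qquad\varphi\in C_c^\infty(\R^n).
\end{equation}

\begin{lemma}[Unique continuation for $\D^*$]\label{lem:adjoint}
Let $1<q<\infty$ and $G\in L^q(\R^n;\R^d)$. Each of the following conditions implies that $\int G\cdot\D\varphi\,dx=0$ for all $\varphi\in C_c^\infty(\R^n)$:
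\begin{enumerate}[(i)]
 \item $P^*G_\eps=0$ for all small $\eps>0$;
 \item $G$ vanishes in a ball $V$, and $\int G\cdot\D\varphi\,dx=0$ for all $\varphi\in C_c^\infty(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\D\varphi_\eps=(\D\rho_\eps)*\varphi$, and the kernel $\D\rho_\eps$ is integrable by (D2). Hence there is $h^\eps\in L^q$ such that
\[
 \int G\cdot\D\varphi_\eps\,dx=\int h^\eps\cdot\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\]
By \eqref{eq:mollify}, $(-\Delta)^\ell h^\eps=0$. Since $\ell\in\{0,1\}$ and a harmonic function in $L^q(\R^n)$ is zero, we get $h^\eps=0$. Now let $\eps\to0$.

(ii) Let $V'$ be the concentric ball of half the radius, and let $\eps$ be small. Then $P^*G_\eps=0$ in $V'$. By \eqref{eq:mollify}, also $(-\Delta)^tP^*G_\eps=0$ in $V'$. Theorem~\ref{thm:UZ}, applied to each component, gives (i).
\end{proof}

The next lemma is a Runge approximation property in dual form. It says that, outside $V$, every field $\D\varphi$ is an $L^2$-limit of fields $\D u_f$ with $f\in C_c^\infty(V)$.

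\begin{lemma}[Density of fractional gradients of solutions]\label{lem:runge}
Let $n\geq2$ and $s\notin\N$. Let $V$ be a ball in the unbounded component of $\Omega_e$, and let $A$ be a conductivity that equals a constant matrix $A_0$ a.e.\ in $V$. Suppose that $G\in L^2(\R^n;\R^d)$ vanishes in $V$ and satisfies
\[
 \int G\cdot\D u_f\,dx=0\qquad\text{for all }f\in C_c^\infty(V).
\]
Then $\int G\cdot\D\varphi\,dx=0$ for all $\varphi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
By the Lax--Milgram theorem, there is $v\in X$ with $\mathcal B_A(v,\varphi)=\int G\cdot\D\varphi\,dx$ for all $\varphi\in X$. For $f\in C_c^\infty(V)$ we have $u_f-f\in X$ and $\mathcal B_A(v,u_f)=0$. Therefore
\[
 0=\int G\cdot\D f\,dx+\mathcal B_A(v,u_f-f)=\int G\cdot\D f\,dx-\mathcal B_A(v,f).
\]
Put $H=G-(A-A_0)\D v$. This function belongs to $L^2$ and vanishes in $V$, and
\begin{equation}\label{eq:split}
 \int A_0\D v\cdot\D f\,dx=\int H\cdot\D f\,dx\qquad\text{for all }f\in C_c^\infty(V).
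\end{equation}
A computation of symbols gives $\D^*A_0\D(-\Delta)^\ell=(-\Delta)^rQ$, where
\[
 \begin{array}{lll}
 Q=-\Div A_0\nabla,&r=s&\text{in case (R)},\\
 Q=A_0(-\Delta)^{\lfloor s\rfloor},&r=s-\lfloor s\rfloor&\text{in case (B)}.
 \end{array}
\]
In both cases $0<r<1$, and $Q$ is injective on $C_c^\infty(\R^n)$. Moreover $r\neq t$. Indeed, $t-r=(1-s)/2$ in case (R), and $r-t\equiv s/2\not\equiv0$ modulo $1$ in case (B).

Let $V'$ be the ball concentric with $V$ of half the radius, and let $\eps$ be small. In \eqref{eq:split} take $f=(-\Delta)^\ell\varphi_\eps$ with $\varphi\in C_c^\infty(V')$. By \eqref{eq:mollify},
\[
 (-\Delta)^r(Qv_\eps)-(-\Delta)^t(P^*H_\eps)=0\quad\text{in }V',\qquad P^*H_\eps=0\quad\text{in }V'.
\]
The smooth function $Qv_\eps$ is supported in $K_\eps=\{x:\dist(x,\Omega)\leq\eps\}$. The ball $V'$ can be joined to infinity by a path that keeps a positive distance from $\overline\Omega$. Hence, for small $\eps$, it lies in the unbounded component of $\R^n\setminus K_\eps$.

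Theorem~\ref{thm:entangle}, applied to each component, gives $Qv_\eps=0$ and $P^*H_\eps=0$ for all small $\eps$. The first identity implies $v=0$, and so $H=G$. The conclusion follows from the second identity and Lemma~\ref{lem:adjoint}(i).
\end{proof}

\subsection{Uniqueness of \texorpdfstring{$L^\infty$}{bounded} conductivities}

\begin{theorem}[Uniqueness for $p=2$]\label{thm:linear}
Let $n\geq2$, and let $\D$ be as in \textup{(R)} or \textup{(B)} with $s\notin\N$. Let $\Omega\subset\R^n$ be a nonempty bounded open set, and let $W_1,W_2$ be nonempty open subsets of the unbounded component of $\Omega_e$. Let $A_1,A_2\in L^\infty(\R^n;\R^{d\times d})$ be symmetric and uniformly positive definite. Assume one of the following:
\begin{enumerate}[(a)]
 \item $W_1=W_2$, and $A_1$ is constant a.e.\ on some ball in $W_1$;
 \item for $i=1,2$, the set $W_i$ contains a ball $V_i$ on which $A_1$ and $A_2$ are equal a.e.\ to the same constant matrix, which may depend on $i$.
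\end{enumerate}
If
\[
 \Lambda_{A_1}f|_{W_2}=\Lambda_{A_2}f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1),
\]
then $A_1=A_2$ a.e.\ in $\R^n$.
\end{theorem}

\begin{proof}
In case (a), shrink the ball so that its closure lies in $W_1$. By Lemma~\ref{lem:extlinear}(ii), $A_2=A_1$ there, and so (b) holds. We may therefore assume (b).

Write $u^j_f$ for the solution with conductivity $A_j$ and exterior value $f$. The DN maps are symmetric, and $\langle\Lambda_{A_j}f,g\rangle=\mathcal B_{A_j}(u_f^j,\tilde g)$ for every $\tilde g\in g+X$. Hence
\[
 0=\langle(\Lambda_{A_1}-\Lambda_{A_2})f,g\rangle=\int(A_1-A_2)\D u^1_f\cdot\D u^2_g\,dx
\]
for all $f\in C_c^\infty(V_1)$ and $g\in C_c^\infty(V_2)$.

For fixed $g$, the field $(A_1-A_2)\D u^2_g$ vanishes in $V_1$. Lemma~\ref{lem:runge} for $A_1$ and $V_1$ gives
\[
 \int(A_1-A_2)\D\varphi\cdot\D u_g^2\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
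\]
For fixed $\varphi$, the field $(A_1-A_2)\D\varphi$ vanishes in $V_2$. Lemma~\ref{lem:runge} for $A_2$ and $V_2$ now gives $\mathcal B_{A_1}(\varphi,\varphi)=\mathcal B_{A_2}(\varphi,\varphi)$. Finally, apply Lemma~\ref{lem:extlinear}(i) on an arbitrary ball.
\end{proof}

\section{The nonlinear case: \texorpdfstring{$p\neq2$}{p not 2}}\label{sec:nonlinear}

Throughout this section, $n\geq1$ and $F,F_1,F_2$ are admissible for the same exponent $p$. By convexity and \eqref{eq:admissible}, $F(x,\cdot)^{1/p}$ is a norm on $\R^d$, uniformly equivalent to the Euclidean one. In particular,
\begin{equation}\label{eq:flux}
 |J(x,\xi)|\leq C|\xi|^{p-1},\qquad J(x,\tau\xi)=|\tau|^{p-2}\tau J(x,\xi)\quad(\tau\neq0).
\end{equation}

We shall use the same construction in two situations. In each of them $U$ is a ball and $Y$ is a space of competitors:
\begin{enumerate}
 \item[(I)] $Y=X$ and $\overline U\subset\Omega_e$;
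 \item[(II)] $Y=\{0\}$ and $U$ is arbitrary.
\end{enumerate}
For $\eta\in L^p(\R^n;\R^d)$ and $\theta\in L^{p'}(U;\R^d)$, define
\[
 e_F(\eta)=\min_{v\in Y}\int_{\R^n}F(x,\eta+\D v)\,dx,\qquad
 m_F(\theta)=\min_{v\in Y}\Big\{E_F(v)+\int_U\theta\cdot\D v\,dx\Big\}.
\]
The function $e_F^{1/p}$ is a continuous seminorm on $L^p$. For $f\in C_c^\infty(U)$, the number $e_F(\D f)$ equals $p^{-1}\langle\Lambda_Ff,f\rangle$ in situation (I), by \eqref{eq:DNenergy}. In situation (II) it equals $E_F(f)$.

\subsection{Exterior determination and exterior sources}

By a \emph{step function} we mean a finite sum $\zeta=\sum_i\zeta_i\mathbf 1_{Q_i}$, where $\zeta_i\in\R^d\setminus\{0\}$ and the $Q_i$ are disjoint cubes with closures in $U$.

\begin{lemma}[Energy of oscillating data]\label{lem:average}
Assume \textup{(I)} or \textup{(II)}, and let $\zeta$ be a step function. For each sufficiently large $\tau>0$ there is a sequence $\psi_N^\tau\in C_c^\infty(U)$ with the following property. For every admissible $F$, the limit $\mathcal E_F(\tau)=\lim_{N\to\infty}e_F(\D\psi_N^\tau)$ exists, and
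\begin{equation}\label{eq:expansion}
 \mathcal E_F(\tau)=(2^p+2)\,\tau\int_UF(x,\zeta)\,dx+m_F(\theta)+o(1)\qquad\text{as }\tau\to\infty,
\end{equation}
where $\theta=(2^{p-1}-2)J(\cdot,\zeta)$.
\end{lemma}

\begin{proof}
Put $\kappa=\tau^{1-p}$, and take $\tau$ so large that $3\kappa<1$. Let $b$ be the $1$-periodic function that equals $2\tau$ on $[0,\kappa)$, $-\tau$ on $[\kappa,3\kappa)$, and $0$ on $[3\kappa,1)$. Its mean is zero. Define
\[
 \eta_N(x)=\sum_i\mathbf 1_{Q_i}(x)\,b(N\omega_{\zeta_i}\cdot x)\,\zeta_i.
\]

\medskip\noindent\textbf{Step 1:} \textit{Construction of the data.}

Fix $i$. For $\chi\in L^p(\R^n)$ and a bounded measurable $1$-periodic function $\tilde b$, let
\[
 \mathcal N(\chi,\tilde b)=\limsup_{N\to\infty}\ \inf_{\psi\in C_c^\infty(U)}
 \big\|\chi\,\tilde b(N\omega_{\zeta_i}\cdot x)\,\zeta_i-\D\psi\big\|_p.
\]
This quantity is subadditive in each argument. By \eqref{eq:RL}, it is at most $|\zeta_i|\,\|\chi\|_p\|\tilde b\|_{L^p(0,1)}$. By Lemma~\ref{lem:osc}, it vanishes if $\chi\in C_c^\infty(U)$ and $\tilde b$ is a real trigonometric polynomial with mean zero. Approximating $\mathbf 1_{Q_i}$ by test functions and $b$ by its Fej\'er means, we obtain $\mathcal N(\mathbf 1_{Q_i},b)=0$.

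Summing over $i$, we find $\psi_N^\tau\in C_c^\infty(U)$, independent of $F$, with $\|\D\psi_N^\tau-\eta_N\|_p\to0$. Since $\eta_N$ is bounded in $L^p$, it follows that
\[
 e_F(\D\psi_N^\tau)-e_F(\eta_N)\to0.
\]

\medskip\noindent\textbf{Step 2:} \textit{The limit $N\to\infty$.}

Since $\eta_N$ vanishes outside $U$, we have $e_F(\eta_N)=\min_{v\in Y}\{E_F(v)+\Theta_N(\D v)\}$, where
\[
 \Theta_N(g)=\int_U\big[F(x,g+\eta_N)-F(x,g)\big]\,dx,\qquad g\in C(\overline U;\R^d).
\]
Apply \eqref{eq:RL} on each $Q_i$ to the indicator functions of the level sets of $b$. This shows that $\Theta_N(g)\to\Theta(g)$ for each fixed $g$, where
\[
 \Theta(g)=\kappa\int_U\big[F(x,g+2\tau\zeta)+2F(x,g-\tau\zeta)-3F(x,g)\big]\,dx.
\]
By \eqref{eq:flux}, the $\Theta_N$ are uniformly Lipschitz on bounded subsets of $C(\overline U)$. The convergence is therefore uniform on compact subsets.

Let $v_N$ be the minimizer in $e_F(\eta_N)$. Comparison with $v=0$ shows that $v_N$ is bounded in $X$. By (D2), the functions $\D v_N|_{\overline U}$ lie in a compact subset of $C(\overline U)$; in situation (II) they are zero. Thus $\Theta_N(\D v_N)-\Theta(\D v_N)\to0$. This gives the lower bound in
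\[
 \mathcal E_F(\tau)=\lim_{N\to\infty}e_F(\eta_N)=\inf_{v\in Y}\{E_F(v)+\Theta(\D v)\}.
\]
The upper bound follows by testing with a fixed $v\in Y$.

\medskip\noindent\textbf{Step 3:} \textit{The limit $\tau\to\infty$.}

Put $\widetilde\Theta(g)=\Theta(g)-(2^p+2)\tau\int_UF(x,\zeta)\,dx$. By homogeneity and $\kappa\tau^p=\tau$,
\begin{align*}
 \widetilde\Theta(g)={}&\int_U\tau\big[F(x,2\zeta+g/\tau)-F(x,2\zeta)\big]\,dx\\
 &+2\int_U\tau\big[F(x,-\zeta+g/\tau)-F(x,-\zeta)\big]\,dx-3\kappa\int_UF(x,g)\,dx.
\end{align*}
By \eqref{eq:flux}, $J(x,2\zeta)+2J(x,-\zeta)=\theta$. Dominated convergence gives $\widetilde\Theta(g)\to\int_U\theta\cdot g\,dx$ for each fixed $g$. Hence
\[
 \limsup_{\tau\to\infty}\ \inf_{v\in Y}\{E_F(v)+\widetilde\Theta(\D v)\}\leq m_F(\theta).
\]
On the other hand, convexity bounds each difference quotient from below by its limit. Therefore
\[
 E_F(v)+\widetilde\Theta(\D v)\geq(1-3\kappa)E_F(v)+\int_U\theta\cdot\D v\,dx
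 \geq(1-3\kappa)^{-1/(p-1)}m_F(\theta).
\]
For the last inequality, substitute $v=(1-3\kappa)^{-1/(p-1)}v'$. Since $\kappa\to0$, these two bounds prove \eqref{eq:expansion}.
\end{proof}

\begin{lemma}[Exterior determination]\label{lem:extnonlinear}
Assume \textup{(I)} or \textup{(II)}, and suppose that $e_{F_1}(\D f)=e_{F_2}(\D f)$ for all $f\in C_c^\infty(U)$. Then $F_1(x,\cdot)=F_2(x,\cdot)$ for a.e.\ $x\in U$. If $p\neq2$, then also
\[
 m_{F_1}(\theta)=m_{F_2}(\theta)\qquad\text{for all }\theta\in L^{p'}(U;\R^d).
\]
\end{lemma}

\begin{proof}
The data in Lemma~\ref{lem:average} do not depend on $F$, so $\mathcal E_{F_1}(\tau)=\mathcal E_{F_2}(\tau)$. Dividing \eqref{eq:expansion} by $\tau$, we get
\[
 \int_UF_1(x,\zeta)\,dx=\int_UF_2(x,\zeta)\,dx
\]
for every step function $\zeta$. Take $\zeta=\zeta_0\mathbf 1_Q$ with $\zeta_0$ rational. Lebesgue's differentiation theorem and continuity in $\zeta_0$ give the first assertion.

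In particular, the two fluxes agree on $U$. We denote both by $J$, and we write $F$ for $F_1=F_2$ on $U$. The constant terms in \eqref{eq:expansion} now give $m_{F_1}(\theta)=m_{F_2}(\theta)$ for every $\theta$ of the form $(2^{p-1}-2)J(\cdot,\zeta)$ with $\zeta$ a step function.

The map $\zeta\mapsto J(\cdot,\zeta)$ is continuous from $L^p(U)$ to $L^{p'}(U)$. It is also onto, because the minimizer of $\int_U[F(x,\zeta)-\theta\cdot\zeta]\,dx$ over $L^p(U)$ satisfies $J(\cdot,\zeta)=\theta$. Step functions are dense in $L^p(U)$, and $2^{p-1}\neq2$ for $p\neq2$. Hence the functions $\theta$ above are dense in $L^{p'}(U)$. Finally, each $m_{F_j}$ is locally Lipschitz, since its minimizers stay bounded when $\theta$ does.
\end{proof}

\subsection{Equality of interior energies}

\begin{lemma}[Equality of interior energies]\label{lem:interior}
Let $p\neq2$, and let $U$ be a ball with $\overline U\subset\Omega_e$. Suppose that $\langle\Lambda_{F_1}f,f\rangle=\langle\Lambda_{F_2}f,f\rangle$ for all $f\in C_c^\infty(U)$. Then
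\[
 E_{F_1}(v)=E_{F_2}(v)\qquad\text{for all }v\in X.
\]
\end{lemma}

\begin{proof}
For $\theta\in L^{p'}(U;\R^d)$, define $T_\theta\in X^*$ by $T_\theta(v)=-\int_U\theta\cdot\D v\,dx$. We first show that these functionals are dense in $X^*$. They form a linear subspace and $X$ is reflexive. So it is enough to show that $v=0$ whenever $v\in X$ and $\D v=0$ in $U$.

Let $U'$ be a smaller concentric ball, and let $\eps$ be small. Then $Pv_\eps\in C_c^\infty(\R^n)$ vanishes in $U'$. By (D3),
\[
 (-\Delta)^tPv_\eps=(-\Delta)^\ell(\D v)_\eps=0\quad\text{in }U'.
\]
Theorem~\ref{thm:UZ} gives $Pv_\eps=0$. Hence $v_\eps=0$ for all small $\eps$, and $v=0$.

Now consider the convex conjugates
\[
 E_j^*(T)=\sup_{v\in X}\{T(v)-E_{F_j}(v)\},\qquad T\in X^*.
\]
They are locally Lipschitz on $X^*$, by (D1) and \eqref{eq:admissible}. In situation (I) we have $E_j^*(T_\theta)=-m_{F_j}(\theta)$. By Lemma~\ref{lem:extnonlinear}, $E_1^*$ and $E_2^*$ agree on a dense set, and hence everywhere. Each $E_{F_j}$ is convex and continuous on $X$, so it is the conjugate of $E_j^*$. Therefore $E_{F_1}=E_{F_2}$ on $X$.
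\end{proof}

\subsection{Uniqueness proof for \texorpdfstring{$L^\infty$}{bounded} coefficients}

\begin{theorem}[Uniqueness for $p\neq2$]\label{thm:nonlinear}
Let $n\geq1$ and $p\in(1,\infty)\setminus\{2\}$, and let $\D$ be as in \textup{(R)} or \textup{(B)}. Let $\Omega\subset\R^n$ be a nonempty bounded open set, and let $W\subset\Omega_e$ be a nonempty open set. Suppose that $F_1,F_2$ are admissible and that
\[
 \Lambda_{F_1}f|_W=\Lambda_{F_2}f|_W\qquad\text{for all }f\in C_c^\infty(W).
\]
Then $F_1(x,\cdot)=F_2(x,\cdot)$ for a.e.\ $x\in\R^n$. In particular, if $F_j$ is given by \eqref{eq:example} with conductivity $A_j$, then $A_1=A_2$ a.e.\ in $\R^n$.
\end{theorem}

\begin{proof}
Choose a ball $B\subset\Omega$. By Lemma~\ref{lem:interior}, applied to a ball with closure in $W$, we have $E_{F_1}=E_{F_2}$ on $C_c^\infty(B)$. Lemma~\ref{lem:extnonlinear} in situation (II) then gives $F_1=F_2$ on $B$. Thus, for every $u\in C_c^\infty(\R^n)$,
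\begin{equation}\label{eq:outside}
 E_{F_1}(u)-E_{F_2}(u)=\int_{\R^n\setminus B}\big[F_1(x,\D u)-F_2(x,\D u)\big]\,dx,
\end{equation}
and this quantity is zero when $u\in C_c^\infty(B)$.

Suppose that $G\in L^{p'}(\R^n\setminus B)$, extended by zero, annihilates $\D v$ for all $v\in C_c^\infty(B)$. By Lemma~\ref{lem:adjoint}(ii), it annihilates $\D u$ for all $u\in C_c^\infty(\R^n)$. By the Hahn--Banach theorem, for each such $u$ there are therefore $v_k\in C_c^\infty(B)$ with
\[
 \D v_k\to\D u\qquad\text{in }L^p(\R^n\setminus B).
\]
The right side of \eqref{eq:outside} is continuous with respect to this convergence. Hence $E_{F_1}(u)=E_{F_2}(u)$ for all $u\in C_c^\infty(\R^n)$.

A last application of Lemma~\ref{lem:extnonlinear} in situation (II), on an arbitrary ball, gives $F_1(x,\cdot)=F_2(x,\cdot)$ for a.e.\ $x\in\R^n$. The final assertion holds because a symmetric matrix is determined by its quadratic form.
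\end{proof}

\begin{thebibliography}{FGK+25}

\bibitem[AP06]{AP06} K.~Astala and L.~P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. 163 (2006), 265--299.

\bibitem[Cal80]{Cal80} A.~P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem[Cov20]{Cov20} G.~Covi, \emph{Inverse problems for a fractional conductivity equation}, Nonlinear Anal. 193 (2020), 111418.

\bibitem[FGK+25]{FGK25} A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk, A.~R\"uland, J.~Sj\"ostrand and G.~Uhlmann, \emph{Fractional anisotropic Calder\'on problem with external data}, preprint, 2025.

\bibitem[FKU24]{FKU24} A.~Feizmohammadi, K.~Krupchyk and G.~Uhlmann, \emph{Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, preprint, 2024.

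\bibitem[FeLi24]{FeLi24} A.~Feizmohammadi and Y.-H. Lin, \emph{Entanglement principle for the fractional Laplacian with applications to inverse problems}, preprint, 2024.

\bibitem[FuLi26]{FuLi26} S.-R. Fu and L.~Li, \emph{Inverse problems for fractional elasticity with variable elastic coefficients}, arXiv:2612.01986.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.

\bibitem[GU21]{GU21} T.~Ghosh and G.~Uhlmann, \emph{The Calder\'on problem for nonlocal operators}, arXiv:2110.09265.

\bibitem[Hel99]{Hel99} S.~Helgason, \emph{The Radon Transform}, second edition, Birkh\"auser, 1999.

\bibitem[KLZ22]{KLZ22} M.~Kar, Y.-H. Lin and P.~Zimmermann, \emph{Determining coefficients for a fractional $p$-Laplace equation from exterior measurements}, arXiv:2212.03057.

\bibitem[KRZ23]{KRZ23} M.~Kar, J.~Railo and P.~Zimmermann, \emph{The fractional $p$-biharmonic systems: optimal Poincar\'e constants, unique continuation and inverse problems}, Calc. Var. Partial Differential Equations 62 (2023), 130.

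\bibitem[Li22]{Li22} L.~Li, \emph{On inverse problems arising in fractional elasticity}, J. Spectr. Theory 12 (2022), 1383--1404.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[RZ24]{RZ24} J.~Railo and P.~Zimmermann, \emph{Low regularity theory for the inverse fractional conductivity problem}, Nonlinear Anal. 239 (2024); arXiv:2208.11465.

\bibitem[Rie38]{Rie38} M.~Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) 9 (1938), 1--42.

\bibitem[SZ12]{SZ12} M.~Salo and X.~Zhong, \emph{An inverse problem for the $p$-Laplacian: boundary determination}, SIAM J. Math. Anal. 44 (2012), 2474--2495.

\bibitem[SSS18]{SSS18} A.~Schikorra, T.-T. Shieh and D.~Spector, \emph{Regularity for a fractional $p$-Laplace equation}, Commun. Contemp. Math. 20 (2018), 1750003.

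\bibitem[SS15]{SS15} T.-T. Shieh and D.~Spector, \emph{On a new class of fractional partial differential equations}, Adv. Calc. Var. 8 (2015), 321--336.

\bibitem[\v Sil20]{Sil20} M.~\v Silhav\'y, \emph{Fractional vector analysis based on invariance requirements (critique of coordinate approaches)}, Contin. Mech. Thermodyn. 32 (2020), 207--228.

\bibitem[Ste70]{Ste70} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[SU87]{SU87} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem[UZ26]{UZ26} G.~Uhlmann and P.~Zimmermann, \emph{Fractional Calder\'on problem with $L^\infty$-conductivities}, arXiv:2610.17524.

\end{thebibliography}

\end{document}
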